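\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\TV}{TV}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\hat{\mathbb{C}}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{On the exact price of unknown margins\\ in copula inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ranks of $n$ observations with an unknown smooth copula $C$ are shown to be worth $n/\lambda(C)$ observations from $C$ itself, where $\lambda(C)$ is the largest ratio between asymptotic variances under the empirical copula process and under the standard empirical process. For $\kappa<1/\lambda(C)$, the ranks can be converted into $\kappa n$ points whose joint law approaches that of a random sample from $C$ in total variation. Under tail dependence, $n^{o(1)}$ extreme points are left unspecified. For $\kappa>1/\lambda(C)$, no procedure achieves this locally uniformly, even from the raw data. The constant exceeds $1$ except at independence and is less than $3$ for every bivariate Gaussian copula.
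\end{abstract}

\section{Introduction}
\label{sec:1}

Consider a random sample $X_1,\ldots,X_n$ from a distribution $H$ on $\mathbb{R}^d$, $d\ge2$, with continuous margins $F_1,\ldots,F_d$. The vectors
\[
U_i=(F_1(X_{i1}),\ldots,F_d(X_{id}))
\]
form a random sample from the copula $C$ of $H$, but they can be computed only if the margins are known. Otherwise one resorts to the pseudo-observations $\hat U_i=(R_{i1},\ldots,R_{id})/(n+1)$, where $R_{ij}$ is the rank of $X_{ij}$ among $X_{1j},\ldots,X_{nj}$.

Let $C_n$ and $\hat C_n$ be the empirical distributions of the $U_i$ and of the $\hat U_i$. The same symbol will be used for a measure and its distribution function. The process $n^{1/2}(C_n-C)$ has a centered Gaussian limit $\C$ with covariance $C(u\wedge v)-C(u)C(v)$. If each partial derivative $\dot C_j$ is continuous on $\{0<u_j<1\}$, then $n^{1/2}(\hat C_n-C)$ converges weakly to
\[
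\CC(u)=\C(u)-\sum_{j=1}^d\dot C_j(u)\,\C(1,\ldots,1,u_j,1,\ldots,1);
\]
see \cite{Ru,FRW,Se}. The $j$th term of the sum is read as zero when $u_j\in\{0,1\}$.

As this formula shows, pseudo-observations do not behave like a sample from $C$. Each method designed for such a sample must therefore be analyzed anew before it is applied to ranks. This has been done, among others, for likelihood estimators \cite{GGR}, density estimators \cite{GMT,ALT} and weighted empirical processes \cite{BBV}.

How much is lost in the substitution is less clear. Genest and Segers \cite{GS} questioned the common view that the extra terms in $\CC$ are a cost. They proved that for bivariate left-tail decreasing copulas, the covariance function of $\CC$ is everywhere below that of $\C$. Yet in parametric copula families, ignorance of the margins usually reduces the Fisher information \cite{BKRW,KW,CFT,HNW,SAW}. These findings concern particular estimators, or a finite-dimensional parameter.

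The question addressed here is how many observations from $C$ are matched by $n$ observations from $H$, when $C$ is only known to be smooth and the statistical problem is left unspecified. The answer comes from comparing the two covariances in the positive semidefinite order. Let $\lambda(C)\le\infty$ be the smallest constant such that
\begin{equation}
\label{eq:lambda}
\var\Big\{\sum_i b_i\,\CC(u_i)\Big\}\le\lambda(C)\,\var\Big\{\sum_i b_i\,\C(u_i)\Big\}
\end{equation}
for all finite collections of points $u_i\in[0,1]^d$ and real numbers $b_i$. It will be seen that about $n/\lambda(C)$ independent observations from $C$ can be manufactured from the ranks, and no more.

Section~\ref{sec:2} contains this result, the basic properties of $\lambda(C)$, and examples. Its statistical implications are drawn in Section~\ref{sec:3}, and its limits are examined in Section~\ref{sec:4}. The construction and all proofs are in the Appendix.

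\section{Main result}
\label{sec:2}

Many copula densities are unbounded, so smoothness is best expressed on the logit scale. Put
\[
x(t)=\log\frac{t}{1-t},\qquad \langle u\rangle=1+\max_j|x(u_j)|,\qquad D_j=u_j(1-u_j)\,\partial_j ,
\]
where $\partial_j=\partial/\partial u_j$. For $K\ge1$, let $\Sm_K$ be the class of copulas with a positive, twice continuously differentiable density $c$ on $(0,1)^d$ whose logarithm $\ell=\log c$ satisfies, for all $i$, $j$ and $u$,
\begin{equation}
\label{eq:smooth}
|D_j\ell(u)|\le K\langle u\rangle^K,\qquad |D_iD_j\ell(u)|\le K\langle u\rangle^K .
\end{equation}
For $U\sim C$, let $I_j(t)=\E[\{D_j\ell(U)\}^2\mid U_j=t]$. Denote by $\Sm_K^0$ the subclass in which, for all $j$ and almost all $t$,
\begin{equation}
\label{eq:tail}
I_j(t)\le K\{1+|x(t)|\}^{-1/K}.
\end{equation}

Every density that is positive and twice continuously differentiable on the closed cube meets both conditions for some $K$. This covers the bivariate Frank and Plackett families, and the Farlie--Gumbel--Morgenstern and Ali--Mikhail--Haq families with parameter in $(-1,1)$. Nonsingular Gaussian copulas also meet both conditions: in terms of $z_j=\Phi^{-1}(u_j)$, the function $\ell$ is quadratic and $I_j$ is $O\{1/(1+z_j^2)\}$. Direct differentiation shows that Student copulas, Clayton copulas with positive parameter and bivariate Gumbel copulas satisfy \eqref{eq:smooth} with bounded $D_j\ell$. These three families are tail dependent, and \eqref{eq:tail} fails for them.

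Fix $\kappa\in(0,1)$ and let $m=\lfloor\kappa n\rfloor$. A \emph{converter with yield $\kappa$} is a sequence of randomized procedures that turn $X_1,\ldots,X_n$ into points $\tilde U_1,\ldots,\tilde U_m$ of $[0,1]^d$. Its error is the total variation distance
\[
e_n(H)=\TV\{\mathrm{law}(\tilde U_1,\ldots,\tilde U_m),\,C^{\otimes m}\}.
\]
To accommodate tail dependence, let
\[
N=\lceil\exp\{(\log\log n)^3\}\rceil=n^{o(1)},\qquad \eta=\frac{N}{n+1},\qquad W_n=[\eta,1-\eta]^d .
\]
The \emph{censored error} $e_n^\circ(H)\le e_n(H)$ is the same distance after each point outside $W_n$ is replaced, in both samples, by a blank. On average, a sample from $C$ then has at most $2dN$ blanks. For a rank-based converter, both errors depend on $H$ only through $C$.

\begin{proposition}
\label{p:main}
For each $\kappa\in(0,1)$, there is a rank-based converter with yield $\kappa$ such that, for all $K\ge1$ and $1\le\Lambda<1/\kappa$, as $n\to\infty$,
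\begin{align*}
\sup\{e_n(C):C\in\Sm_K^0,\ \lambda(C)\le\Lambda\}&\to0,\\
\sup\{e_n^\circ(C):C\in\Sm_K,\ \lambda(C)\le\Lambda\}&\to0.
\end{align*}
\end{proposition}

A converse has to involve more than one distribution, because a converter could ignore the data and sample from a fixed copula. Call \emph{local alternative} to $C$ any sequence $\dd H_n=(1+n^{-1/2}\psi)\,\dd C$, where $\psi$ is smooth, has compact support in $(0,1)^d$, and has mean zero under $C$. The error at $H_n$ is measured against the copula of $H_n$.

\begin{proposition}
\label{p:sharp}
Let $C\in\Sm_K$ and $\kappa\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\kappa\lambda(C)<1$, the converter of Proposition~\ref{p:main} has $e_n^\circ(H_n)\to0$ along every local alternative. If moreover $C\in\Sm_K^0$, then $e_n(H_n)\to0$.
\item[(b)] If $\kappa\lambda(C)>1$, there is a local alternative such that every converter with yield $\kappa$, rank-based or not, has $\liminf\{e_n^\circ(C)+e_n^\circ(H_n)\}>0$.
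\end{enumerate}
\end{proposition}

The converter does not sample from a density estimate, which would have to be accurate to $o(n^{-1/2})$. It draws a stratified subsample of the pseudo-observations. The cube is cut into small cells. After a slight randomization, the pseudo-observations inside each cell behave like independent draws from $C$ restricted to that cell. The whole effect of ranking thus lies in the cell counts, whose covariance is that of $\CC$. These counts are multiplied by about $\kappa$, and Gaussian noise is added to give them the covariance they would have in a genuine sample. Inequality \eqref{eq:lambda} ensures that such noise exists when $\kappa\lambda(C)<1$.

The comparison of experiments by randomization is due to Le Cam \cite{LC}. For Gaussian shift experiments, it reduces to an ordering of matrices \cite{HT}. Cell counts and their normal approximation are familiar tools in the theory of asymptotic equivalence \cite{Nu,Ca}, and the device of attaching fresh uniform order statistics to ranks underlies the empirical beta copula \cite{SST}. A conversion of ranks into a copula sample of proportional size, valid over a nonparametric class, does not seem to have been obtained before.

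To describe $\lambda(C)$, let $L_0^2$ be the space of centered functions in $L^2(C)$. For $\psi\in L_0^2$, put
\begin{equation}
\label{eq:Pi}
h_j(t)=\E\{\psi(U)\1(U_j\le t)\},\qquad
\Pi\psi(u)=\sum_{j=1}^d\{h_j'(u_j)+h_j(u_j)\,\partial_j\ell(u)\}.
\end{equation}
The right-hand side is the score for a change of margins. Its form, and the use of Hardy's inequality to bound it, are classical; see \cite[Section~4.7]{BKRW} and \cite{SAW}.

\begin{proposition}
\label{p:lambda}
Let $C\in\Sm_K$. Then $\lambda(C)\ge1$, with equality if and only if $C$ is the independence copula. If $I_1,\ldots,I_d$ are bounded by $M$, then $\Pi$ is a bounded operator on $L_0^2$ and
\[
\lambda(C)=\|\Pi\|^2\le d^2(1+16M).
\]
\end{proposition}

The constant is thus finite for all the families listed above. In the next example, whose details are in the Appendix, it is explicit.

\begin{example}
\label{ex:gauss}
For the bivariate Gaussian copula with correlation $\rho\in(-1,1)$,
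\begin{equation}
\label{eq:gauss}
\lambda(C)=\max_{k\ge2}\ (1+|\rho|^k)\left\{1+\frac{\rho^2-|\rho|^k}{k(1-\rho^2)}\right\}<3,
\end{equation}
and $\lambda(C)\to3$ as $|\rho|\to1$. The term $k=2$ equals $1+\rho^2$, which is the ratio of the information about $\rho$ with known and with unknown margins \cite{KW}. It gives the maximum at $|\rho|=0.5$, where five raw observations are worth four from the copula. At $|\rho|=0.9$, the maximum is reached at $k=4$ and $\lambda(C)\approx1.99$.
\end{example}

\section{Consequences for inference}
\label{sec:3}

Let $\mathcal M\subset\Sm_K^0$ be any model. By Proposition~\ref{p:lambda}, $\Lambda=\sup_{\mathcal M}\lambda(C)$ is finite. Choose $\kappa<1/\Lambda$, and apply an arbitrary procedure meant for $m$ observations from $C$ to the output of the converter. By Proposition~\ref{p:main}, the law of the result changes by $o(1)$ in total variation, uniformly over $\mathcal M$ and over all procedures. Tests keep their level and power, confidence sets keep their coverage, and estimators keep their limit laws. No continuity or stability is required of the procedure.

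In particular, take any loss with values in $[0,1]$, possibly depending on $n$. Let $\mathrm{Risk}^{\mathrm{known}}_k$ be the minimax risk over $\mathcal M$ from $k$ observations with known margins, and let $\mathrm{Risk}^{\mathrm{rank}}_k$ be the minimax risk from their ranks. Then
\[
\mathrm{Risk}^{\mathrm{known}}_n\le\mathrm{Risk}^{\mathrm{rank}}_n\le\mathrm{Risk}^{\mathrm{known}}_{\lfloor\kappa n\rfloor}+o(1),
\]
where the remainder does not depend on the loss. Over such a model, every polynomial or logarithmic minimax rate in probability is therefore the same with known and unknown margins. This applies alike to estimating the density, estimating mutual information, and testing a shape constraint. For models in $\Sm_K$ on which $\lambda$ is bounded, the transfer holds for all procedures that ignore the location of the points outside $W_n$.

These results also put the inequality of \cite{GS} in perspective. That inequality gives \eqref{eq:lambda} with constant $1$ when the $b_i$ are nonnegative. By Proposition~\ref{p:lambda}, it extends to coefficients of arbitrary sign for no copula in $\Sm_K$ other than independence. Signs matter because $\CC$ vanishes at the points $(1,\ldots,1,u_j,1,\ldots,1)$. Adding such points leaves the left-hand side of \eqref{eq:lambda} unchanged, while it supplies control variates on the right. Hence $\lambda(C)$ compares ranks with the efficient use of known margins, as studied in \cite{BRW}, whereas a monotone functional of $C_n$ does not exploit the uniformity of the margins.

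The factor $\lambda(C)$ is a worst case over statistical problems. Let $\hat V_1,\ldots,\hat V_n$ be the randomized pseudo-observations produced in Step~1 of the converter, before any are discarded.

\begin{proposition}
\label{p:couple}
Uniformly over $C\in\Sm_K$, the $\hat V_i$ can be coupled with a random sample $U_1',\ldots,U_n'$ from $C$ so that, with probability tending to $1$, one has $\hat V_i=U_i'$ for all but $n^{1/2+o(1)}$ indices.
\end{proposition}

A method that is insensitive to the alteration of so few points can thus use all $n$ of them, whatever the value of $\lambda(C)$.

\section{Discussion}
\label{sec:4}

Propositions~\ref{p:main} and~\ref{p:sharp} show that the covariances of $\C$ and $\CC$ determine the rate of exchange between the two complete statistical experiments. The statements are asymptotic. The tuning sequences were chosen to simplify the proofs, and no claim is made about the converter in small samples. The critical case $\kappa\lambda(C)=1$ is left open.

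Under tail dependence, the blanks can be filled in if the model permits some extrapolation. Suppose that a small separate portion of the data yields an estimate of $C(\,\cdot\mid W_n^c)$ with total variation error $o_p(1/N)$; any polynomial rate will do. There are $O_p(N)$ blanks, so replacing them by independent draws from this estimate gives $e_n\to0$.

Some condition on the tails is unavoidable, however. The last result shows that $\Sm_K^0$ cannot be replaced by $\Sm_K$ in the first assertion of Proposition~\ref{p:main}, however small the yield.

\begin{proposition}
\label{p:tail}
For all $\kappa\in(0,1)$, $K\ge1$ and $\Lambda>1$, every rank-based converter with yield $\kappa$ satisfies
\[
\liminf_{n\to\infty}\ \sup\{e_n(C):C\in\Sm_K,\ \lambda(C)\le\Lambda\}>0 .
\]
\end{proposition}

\section*{Appendix: Proofs}

\paragraph{Conventions.}
Until the end of the proof of Proposition~\ref{p:main}, $n$ is large and $C\in\Sm_K$ may depend on $n$. The letter $A$ denotes constants, changing from line to line, that do not depend on $n$ or $C$. Put $w=\exp\{-(\log\log n)^2\}$, so that for every $A$,
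\[
w(\log n)^A\to0,\qquad w^{-A}/N\to0 .
\]
Write $O^*(y)$ for a quantity bounded in absolute value by $w^{-A}y$. By Markov's inequality, $O^*(1)$ bounds of this type that hold in mean also hold simultaneously with probability tending to $1$.

Let $f$ be the density of $(x(U_1),\ldots,x(U_d))$ for $U\sim C$, and let $Q_n=\{u:\langle u\rangle\le6\log n\}$. The margins of $f$ are logistic. Hence \eqref{eq:smooth} implies that $f$ and its derivatives of order one and two are integrable, and that the integrals of their absolute values outside the image of $Q_n$ are at most $n^{-4}$. In particular, $u_j\mapsto c(u_j,\cdot)$ is locally absolutely continuous with values in $L^1$. It follows that $\dot C_j$ is continuous on $\{0<u_j<1\}$ and, the $j$th margin being uniform, that
\begin{equation}
\tag{A1}\label{eq:center}
\E\{D_j\ell(U)\mid U_j\}=0 .
\end{equation}

\paragraph{The grid.}
Choose integers $0=r_0<r_1<\cdots<r_{k+1}=n+1$, with $r_1=N$ and $r_k=n+1-N$, such that the levels $t_a=r_a/(n+1)$ satisfy
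\[
w\le x(t_{a+1})-x(t_a)\le3w,\qquad 1\le a<k .
\]
Then $k\le Aw^{-1}\log n$ and $n_a=r_{a+1}-r_a\ge Nw/2$. The \emph{cells} are the $O^*(1)$ open boxes
\[
B_\gamma=\prod_{j=1}^d(t_{\gamma_j},t_{\gamma_j+1}),\qquad\gamma\in\{0,\ldots,k\}^d .
\]
A cell is \emph{inner} if it lies in $W_n$, and \emph{outer} otherwise. Put $p_\gamma=C(B_\gamma)$ and $\bar p_\gamma=p_\gamma+n^{-4}$.

A \emph{side} $s$ of a cell is a face lying in a hyperplane $\{u_{j_s}=t_s\}$ with $0<t_s<1$. Put $v_s=t_s(1-t_s)$ and $\varepsilon_s=(nv_s)^{-1/2}\log n$. For each side of $B_\gamma$,
\begin{equation}
\tag{A2}\label{eq:side}
\bar p_\gamma\le Av_s,\qquad nv_s\ge N/2,\qquad \varepsilon_s=O^*(N^{-1/2}),\qquad n\bar p_\gamma\varepsilon_s^2=O^*(1).
\end{equation}

Let $U_{(r)j}$ be the $r$th order statistic of coordinate $j$. Put $T_{ja}=U_{(r_a)j}$, with $T_{j0}=0$ and $T_{j,k+1}=1$. Exponential tail bounds for Beta variables show that, with probability $1-O(1/n)$, one has $\max_i\langle U_i\rangle\le3\log n$ and
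\begin{equation}
\tag{A3}\label{eq:good}
|x(U_{(r)j})-x(t)|\le\frac{\log n}{\{nt(1-t)\}^{1/2}},\qquad
\left|\frac{T_{j,a+1}-T_{ja}}{t_{a+1}-t_a}-1\right|\le\frac{\log n}{n_a^{1/2}}
\end{equation}
for all $j$, all $a$, and all $t=r/(n+1)\in[\eta/2,1-\eta/2]$.

\paragraph{The converter.}
Put $\beta=\kappa+n^{-1/3}$.
\begin{enumerate}
\item For each $j$ and $a$, draw $n_a-1$ independent uniform variables on $(t_a,t_{a+1})$. Assign them, in increasing order, to the observations whose $j$th ranks are $r_a+1,\ldots,r_{a+1}-1$. Assign $t_a$ to rank $r_a$. This defines $\hat V_1,\ldots,\hat V_n$. The \emph{label} of $i$ is the cell that contains both $\hat U_i$ and $\hat V_i$; at most $dk$ indices have no label. Let $\hat M_\gamma$ be the number of indices with label $B_\gamma$, and $\hat p_\gamma=\hat M_\gamma/n$.

\item Draw $\theta$ uniformly from $[N^{1/4},2N^{1/4}]$ and let $\hat\Hv=\{\gamma:\hat M_\gamma\ge\theta\}$. For $\gamma\in\hat\Hv$ and each side $s$ of $B_\gamma$, let $\hat\alpha_{\gamma s}$ be the difference quotient of $\hat C_n(B_\gamma)$ when that side is moved from $t_s$ to $t_s+N^{-1/16}v_s$. Set
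\begin{equation}
\tag{A4}\label{eq:psi}
\hat\psi_\gamma(u)=\hat p_\gamma^{-1/2}\Big[\1(u\in B_\gamma)-\hat p_\gamma-\sum_s\hat\alpha_{\gamma s}\{\1(u_{j_s}\le t_s)-t_s\}\Big]
\end{equation}
and $\hat\Sigma=n^{-1}\sum_i\hat\psi(\hat U_i)\hat\psi(\hat U_i)^\top$.

\item Draw $Z\sim\Nor(0,\Id-\beta\hat\Sigma)$. For $\gamma\in\hat\Hv$, let $\tilde M_\gamma$ be the integer nearest to $\beta\hat M_\gamma+(\beta\hat M_\gamma)^{1/2}Z_\gamma$. For the other cells, draw $\tilde M_\gamma\sim\mathrm{Binomial}(\hat M_\gamma,\beta)$ independently.

\item In each cell $B_\gamma$, select $\tilde M_\gamma$ of the $\hat V_i$ at random. Return $m$ of the selected points, chosen and ordered at random.
\end{enumerate}
If a step cannot be carried out, return a fixed array.

\medskip
The first lemma deals with positions inside the cells, and the second with the counts.

\begin{lemma}
\label{l:within}
Given the labels, let the $V_i^\circ$ be independent, with law $C(\,\cdot\mid B_\gamma\cap Q_n)$ when $i$ has label $B_\gamma$. Consider the joint law of all labels and of the points $\hat V_i$ in inner cells. It changes by $o(1)$ in total variation when the $\hat V_i$ are replaced by the $V_i^\circ$. If $C\in\Sm_K^0$, the points in outer cells may be included.
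\end{lemma}

\begin{proof}
Let $\Psi$ be the coordinatewise piecewise linear map sending each $T_{ja}$ to $t_a$. The points $V_i=\Psi(U_i)$ have the same ranks and labels as the $\hat V_i$.

\emph{From $\hat V$ to $V$.} For a pair $(j,a)$, let $\Delta=T_{j,a+1}-T_{ja}$ and
\[
y_b=U_{(r_a+b)j},\qquad \xi_b=(y_b-T_{ja})/\Delta,\qquad 1\le b<n_a .
\]
Let $\sigma_1,\ldots,\sigma_{n_a}$ be the spacings that the $\xi_b$ cut in $[0,1]$. The array $V$ is a function of the ranks and the $\xi$'s. The array $\hat V$ is the same function, with the $\xi$'s replaced by independent sets of uniform order statistics.

Let $\mathcal J$ consist of the pairs with $1\le a<k$ for the first claim, and of all pairs for the second. Condition on the ranks, the $T_{ja}$, and the $\xi$'s of the pairs outside $\mathcal J$. The remaining $\xi$'s then have a density $g\propto\prod_ic(U_i)$ with respect to the law $\nu$ of independent sets of uniform order statistics.

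Under $\nu$, each vector of spacings can be written as $\sigma_e=E_e/\sum_{e'}E_{e'}$ with independent standard exponential variables $E_e$, and
\[
\partial\xi_b/\partial\log E_e=\sigma_e\{\1(e\le b)-\xi_b\}.
\]
The variable $\log E_e$ has a log-concave density. It therefore satisfies a Poincar\'e inequality \cite{Bo}, which extends to products with the same constant. Hence
\[
\TV(g\nu,\nu)^2\le\var_\nu(g^{1/2})\le A\sum_{(j,a)\in\mathcal J}\int\sum_e\sigma_e^2\Big[\sum_b\{\1(e\le b)-\xi_b\}\frac{\partial\log g}{\partial\xi_b}\Big]^2g\,\dd\nu .
\]
Here $\partial\log g/\partial\xi_b=\Delta\,D_j\ell(U_i)/\{y_b(1-y_b)\}$, where $i$ is the index with $U_{ij}=y_b$.

Take expectations, so that each integral becomes an expectation under the law of the sample. In the term $(j,a)$, condition on $U_{1j},\ldots,U_{nj}$. The variables $D_j\ell(U_i)$ are then independent and, by \eqref{eq:center}, centered. The cross products thus vanish. Because the $j$th coordinates form a uniform sample,
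\[
\E\Big[\sum_e\sigma_e^2\{\1(e\le b)-\xi_b\}^2\Bigm|\xi_b,T_{ja},T_{j,a+1}\Big]=\xi_b^2(1-\xi_b)^2\Big(\frac2{b+1}+\frac2{n_a-b+1}\Big).
\]
Consequently,
\begin{equation}
\tag{A5}\label{eq:poinc}
\E\{\TV(g\nu,\nu)^2\}\le A\sum_{(j,a)\in\mathcal J}\sum_{b=1}^{n_a-1}\Big(\frac1b+\frac1{n_a-b}\Big)\E\{q_b^2I_j(y_b)\},
\end{equation}
where
\[
q_b=\frac{\Delta\,\xi_b(1-\xi_b)}{y_b(1-y_b)}=\frac{y_b^{-1}+(1-y_b)^{-1}}{(y_b-T_{ja})^{-1}+(T_{j,a+1}-y_b)^{-1}}\le\min\{1,\,x(T_{j,a+1})-x(T_{ja})\}.
\]
The last inequality holds because both $(y_b-T_{ja})/y_b$ and $(T_{j,a+1}-y_b)/(1-y_b)$ are bounded by that minimum.

If $1\le a<k$, then $q_b\le4w$ under \eqref{eq:good}. By \eqref{eq:smooth} and the Cauchy--Schwarz inequality,
\[
\E\{q_b^2I_j(y_b)\}\le K^2\E\big(q_b^2\max_i\langle U_i\rangle^{2K}\big)\le w^2(\log n)^A .
\]
These pairs contribute at most $kw^2(\log n)^A\to0$ to \eqref{eq:poinc}. If $a\in\{0,k\}$, then $n_a=N$, and $y_b$ is within $n^{-1/2}$ of $0$ or $1$ except with probability $Nn^{-1/2}$. Under \eqref{eq:tail}, these pairs contribute at most $A(\log N)(\log n)^{-1/K}\to0$. So $\hat V$ may be replaced by $V$.

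\emph{From $V$ to $V^\circ$.} Condition on the labels and on the unlabelled observations, which determine the $T_{ja}$. Assume that the $T_{ja}$ satisfy \eqref{eq:good}. Condition also on the event that all labelled $V_i$ lie in $Q_n$. These restrictions exclude an event of vanishing probability.

The labelled $V_i$ are now independent, and a point with label $B_\gamma$ has density proportional to $c\circ\Psi^{-1}$ on $B_\gamma\cap Q_n$. The law of $V_i^\circ$ is obtained by multiplying this density by $e^Y$ and renormalizing, where $Y=\ell-\ell\circ\Psi^{-1}$.

On the logit scale, $\Psi^{-1}$ displaces a $j$th coordinate in $(t_a,t_{a+1})$ by at most
\begin{equation}
\tag{A6}\label{eq:disp}
2\max\{|x(T_{ja'})-x(t_{a'})|:\ a'\in\{a,a+1\},\ 1\le a'\le k\},
\end{equation}
and its derivative there is $1+O(n_a^{-1/2}\log n)$. In particular, $|Y|\le1$ on $Q_n$. The squared Hellinger distance between the laws of $V_i$ and $V_i^\circ$ is therefore at most $A\var Y(V_i)$. As this squared distance is subadditive over products, it suffices to show that the sum of these conditional variances tends to zero in mean.

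On an inner cell, the gradient of $Y$ on the logit scale is at most $(\log n)^A\max_jn_{\gamma_j}^{-1/2}$, and the diameter of the cell is $O(w)$. Thus $\var Y(V_i)\le w^2(\log n)^A\sum_j1/n_{\gamma_j}$. Fewer than $n_a$ labels have $\gamma_j=a$, so the sum over inner cells is at most $dkw^2(\log n)^A\to0$.

Now assume \eqref{eq:tail}. At most $2dN$ points lie in outer cells. With $\delta_{ij}=x(V_{ij})-x(U_{ij})$, Taylor's formula gives
\[
Y(V_i)^2\le A\sum_j\delta_{ij}^2\{D_j\ell(U_i)\}^2+(\log n)^AN^{-2}.
\]
Summed over these points, the last term is negligible. So are the terms with $N^2\le R_{ij}\le n+1-N^2$, for which $\delta_{ij}^2\le(\log n)^AN^{-2}$.

Sum the other terms over all $i$, and keep only the restrictions \eqref{eq:good} on the $T_{ja}$ of coordinate $j$. Conditioning on that coordinate replaces $\{D_j\ell(U_i)\}^2$ by $I_j(U_{ij})$, which is at most $A(\log n)^{-1/K}$. For the observation of rank $r$ or $n+1-r$, with $r<N^2$, the mean of $\delta_{ij}^2$ is at most $A/\max(r,N)$. This follows from \eqref{eq:disp} and $\var T_{ja}\le t_a(1-t_a)/n$. The total is at most $A(\log N)(\log n)^{-1/K}\to0$.
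\end{proof}

Let $M_\gamma=nC_n(B_\gamma)$ and $\Hv=\{\gamma:np_\gamma\ge\theta\}$. Let $\alpha_{\gamma s}\in[-1,1]$ be the derivative of $C(B_\gamma)$ with respect to the level of side $s$. For $\gamma\in\Hv$, define $\psi_\gamma$ as in \eqref{eq:psi}, with $p_\gamma$ and $\alpha_{\gamma s}$ in place of their estimates. Put
\[
S=n^{-1/2}\sum_i\psi(U_i),\qquad\Sigma=\E\{\psi(U)\psi(U)^\top\}.
\]
Then $\Sigma$ is the covariance matrix of the normalized increments $p_\gamma^{-1/2}\CC(B_\gamma)$. By \eqref{eq:lambda},
\begin{equation}
\tag{A7}\label{eq:Sigma}
z^\top\Sigma z\le\lambda(C)\var\Big\{\sum_\gamma z_\gamma p_\gamma^{-1/2}\C(B_\gamma)\Big\}\le\lambda(C)|z|^2 .
\end{equation}
Below, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

\begin{lemma}
\label{l:counts}
For $\gamma\in\Hv$, one has $\alpha_{\gamma s}=O^*(p_\gamma/v_s)$, $\E\psi_\gamma(U)^2=O^*(1)$ and $|\psi_\gamma|\le An^{1/2}N^{-1/8}$. Moreover, with probability tending to $1$:
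\begin{enumerate}
\item[(i)] $\hat\Hv=\Hv$, and $\hat M_\gamma=M_\gamma$ for all $\gamma\notin\Hv$;
\item[(ii)] $(\hat M_\gamma-np_\gamma)/(np_\gamma)^{1/2}=S_\gamma+O^*(N^{-1/4})$ and $\hat p_\gamma/p_\gamma=1+O^*(N^{-1/8})$ for all $\gamma\in\Hv$;
\item[(iii)] $\|\hat\Sigma-\Sigma\|_F=O^*(N^{-1/16})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be obtained from any cell $B_\gamma$ by moving its sides by at most $w/4$ on the logit scale. As a function of the levels of its sides,
\begin{equation}
\tag{A8}\label{eq:deriv}
\partial_sC(B)=O^*(\bar p_\gamma/v_s),\qquad\partial_s\partial_{s'}C(B)=O^*\{\bar p_\gamma/(v_sv_{s'})\}.
\end{equation}
Indeed, on the logit scale these derivatives are integrals of $f$ or of a first derivative of $f$ over a face, or of $f$ over the intersection of two faces. Within $Q_n$, one has $|\nabla\log f|\le(\log n)^A$, so $f$ varies by at most a factor $2$ over distances $O(w)$. All edges of $B_\gamma$ have length at least $w$, and hence this part of each integral is $O^*(p_\gamma)$. Outside $Q_n$, bound the integrand by integrating its derivative along the one or two missing coordinates. This part is at most $n^{-4}$.

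The bound on $\alpha_{\gamma s}$ is a case of \eqref{eq:deriv}. The bounds on $\psi_\gamma$ then follow from \eqref{eq:side}, $|\alpha_{\gamma s}|\le1$ and $np_\gamma\ge N^{1/4}$.

Let $B^-\subset B^+$ be obtained by moving each side $s$ of $B$ inward or outward by $2\varepsilon_s$ on the logit scale. Here $B$ is $B_\gamma$, or $B_\gamma$ with one side moved as in Step~2. Under \eqref{eq:good},
\[
\1(U_i\in B^-)\le\1(\hat U_i\in B)\le\1(U_i\in B^+).
\]
By \eqref{eq:side} and \eqref{eq:deriv}, $C(B^+\setminus B^-)$ is both $O^*(N^{-1/2}\bar p_\gamma)$ and $O^*\{(\bar p_\gamma/n)^{1/2}\}$. Chebyshev's inequality for $C_n(B^\pm)$ then gives, with probability tending to $1$ and for all these boxes,
\begin{equation}
\tag{A9}\label{eq:crude}
\hat C_n(B)-C(B)=O^*\{(\bar p_\gamma/n)^{1/2}\}.
\end{equation}

(i) Except with probability $O^*(N^{-1/20})$, no $np_\gamma$ is within $N^{1/5}$ of $\theta$. Then \eqref{eq:crude} implies $\hat\Hv=\Hv$. The expected number of $U_i$ in the sets $B_\gamma^+\setminus B_\gamma^-$ with $\gamma\notin\Hv$ is $O^*(N^{-1/4})$, which gives the second claim.

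(ii) The second claim follows from \eqref{eq:crude}. For the first, note that $\hat M_\gamma=nC_n(B_\gamma^T)$, where $B_\gamma^T$ has each level $t_s$ replaced by the corresponding order statistic $T_s$.

For a Vapnik--Chervonenkis class of functions with envelope $G$, the expected supremum of the empirical process is at most $A\|G\|_2$ \cite[Theorem~2.14.1]{VW}. Apply this to the functions $\1_B-\1_{B_\gamma}$, where $B$ ranges over boxes between $B_\gamma^-$ and $B_\gamma^+$. Apply it also to the indicators of intervals within logit distance $\varepsilon_s$ of $t_s$. One finds
\begin{align*}
(C_n-C)(B_\gamma^T)&=(C_n-C)(B_\gamma)+O^*\{N^{-1/4}(p_\gamma/n)^{1/2}\},\\
T_s-t_s&=-\frac1n\sum_i\{\1(U_{ij_s}\le t_s)-t_s\}+O^*\{N^{-1/4}(v_s/n)^{1/2}\}.
\end{align*}
By Taylor's formula and \eqref{eq:deriv},
\[
C(B_\gamma^T)=p_\gamma+\sum_s\alpha_{\gamma s}(T_s-t_s)+O^*(p_\gamma\max_s\varepsilon_s^2).
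\]
Combine these three relations. In view of \eqref{eq:side} and the bound on $\alpha_{\gamma s}$, every remainder is $O^*\{N^{-1/4}(p_\gamma/n)^{1/2}\}$, as required.

(iii) By \eqref{eq:deriv} and \eqref{eq:crude},
\[
\hat\alpha_{\gamma s}-\alpha_{\gamma s}=O^*\{N^{-1/16}p_\gamma/v_s+N^{1/16}(p_\gamma/n)^{1/2}/v_s\}=O^*(N^{-1/16}p_\gamma/v_s).
\]
Replacing $U_i$ by $\hat U_i$ alters the indicator of $B_\gamma$ for a fraction $O^*(N^{-1/2}p_\gamma)$ of the indices. It alters that of $\{u_{j_s}\le t_s\}$ for a fraction $O^*(N^{-1/2}v_s)$. A term-by-term comparison in \eqref{eq:psi} thus yields
\[
\frac1n\sum_i\{\hat\psi_\gamma(\hat U_i)-\psi_\gamma(U_i)\}^2=O^*(N^{-1/8}).
\]
By the bounds on $\psi$, each entry of $n^{-1}\sum_i\psi(U_i)\psi(U_i)^\top$ has variance $O^*(N^{-1/4})$. The Cauchy--Schwarz inequality now gives (iii).
\end{proof}

\begin{lemma}
\label{l:assemble}
Suppose that $\Pr(\|\hat\Sigma\|\le\Lambda')\to1$ for some $\Lambda'<1/\kappa$. Then $e_n^\circ(C)\to0$. If also $C\in\Sm_K^0$, then $e_n(C)\to0$.
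\end{lemma}

\begin{proof}
Three standard bounds are needed. In the first two, $\Gamma$ is a covariance matrix with eigenvalues at least $\sigma^2$, and the constants do not depend on the dimension.
\begin{enumerate}
\item[(N1)] $\TV\{\Nor(y,\Gamma),\Nor(y',\Gamma')\}\le A(|y-y'|/\sigma+\|\Gamma-\Gamma'\|_F/\sigma^2)$, by Pinsker's inequality.
\item[(N2)] If $Z\sim\Nor(0,\Gamma)$ and the centered vectors $\zeta_i$ are independent, then $Z+\sum_i\zeta_i$ is within $A\sigma^{-3}\sum_i\E|\zeta_i|^3$, in total variation, of the centered normal law with the same covariance. This is Lindeberg's replacement argument applied to $y\mapsto\Pr(y+Z\in B)$, whose third directional derivatives are at most $A\sigma^{-3}$.
\item[(N3)] Rounding $\Nor(\mu,\mu)$ to the nearest integer gives a law within $A\mu^{-1/2}$ of $\mathrm{Poisson}(\mu)$, by Stirling's formula.
\end{enumerate}

By the assumption and Lemma~\ref{l:counts}(iii), there is a fixed $\sigma>0$ such that $\Id-\beta\Sigma$ has eigenvalues at least $\sigma^2$, except for values of $\theta$ in a set of vanishing probability. Discard these values and argue conditionally on $\theta$.

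Consider an auxiliary converter which uses $\Hv$ instead of $\hat\Hv$, draws $Z\sim\Nor(0,\Id-\beta\Sigma)$, and for $\gamma\in\Hv$ obtains $\tilde M_\gamma$ by rounding
\[
\beta np_\gamma+(\beta np_\gamma)^{1/2}G_\gamma,\qquad G_\gamma=\beta^{1/2}\,\frac{\hat M_\gamma-np_\gamma}{(np_\gamma)^{1/2}}+Z_\gamma .
\]
Apply (N1) conditionally on the data and on Step~1. By Lemma~\ref{l:counts}, the outputs of the two converters are at distance $o(1)$. It is thus enough to study the auxiliary one, in which $\tilde M$ depends on the data only through the labels.

Let $B_0$ be the union of the cells outside $\Hv$, so that $nC(B_0)=O^*(N^{1/4})$. Replace each $U_i\in B_0$ by an independent draw from $C(\,\cdot\mid B_0^c)$, and let $S^*$ be the resulting value of $S$. Then $S^*$ is independent of $(M_\gamma)_{\gamma\notin\Hv}$. For $u\in B_0$, the first indicator in $\psi_\gamma(u)$ vanishes, and \eqref{eq:side} gives
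\[
\psi_\gamma(u)=O^*(p_\gamma^{1/2}/\min_sv_s)=O^*\{(n/N)^{1/2}\}.
\]
At each new draw, $|\psi|$ has mean $O^*(1)$. Hence $\E|S-S^*|=O^*(N^{-1/4})$.

By Lemma~\ref{l:counts} and (N1), the pair formed by $G$ and $(\hat M_\gamma)_{\gamma\notin\Hv}$ is within $o(1)$ of the independent pair formed by $\beta^{1/2}S^*+Z$ and $(M_\gamma)_{\gamma\notin\Hv}$. The law of $\beta^{1/2}S^*+Z$ is within $o(1)$ of that of $\beta^{1/2}S+Z$. The latter is within $o(1)$ of $\Nor(0,\Id)$ by (N2), because $n^{-1/2}\E|\psi(U)|^3=O^*(N^{-1/8})$.

Now use (N3) for the cells in $\Hv$, at a total cost $O^*(N^{-1/8})$. For the other cells, the thinned counts are multinomial, and their Poisson approximation costs at most $nC(B_0)^2\to0$. It follows that $\tilde M$ is within $o(1)$ of a vector of independent Poisson variables with means $\beta np_\gamma$. Step~4 can be carried out with probability tending to $1$: one has $0\le\tilde M_\gamma\le\hat M_\gamma$ for all $\gamma$ because $0<\kappa<1$, and $\sum_\gamma\tilde M_\gamma\ge m$ because $\beta n\ge m+n^{2/3}$.

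Finally, Lemma~\ref{l:within} allows the $\hat V_i$ to be replaced by the $V_i^\circ$. Only inner cells matter for the censored output. Given the labels and $\tilde M$, the selected points are then independent with laws $C(\,\cdot\mid B_\gamma\cap Q_n)$. With independent Poisson counts, such points form a Poisson process. So $m$ of them, taken at random, form a random sample from $\sum_\gamma p_\gamma C(\,\cdot\mid B_\gamma\cap Q_n)$. This law is within $C(Q_n^c)\le n^{-4}$ of $C$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Take any sequence of copulas in the relevant class and fix $\Lambda'\in(\Lambda,1/\kappa)$. By \eqref{eq:Sigma} and Lemma~\ref{l:counts}(iii), $\Pr(\|\hat\Sigma\|\le\Lambda')\to1$. Lemma~\ref{l:assemble} shows that the error tends to zero along this sequence, and hence uniformly.
\end{proof}

In the remaining proofs, a \emph{step function} is a finite linear combination of indicators $\1_{[0,u]}$, centered under $C$. Such functions are dense in $L_0^2$. Define a linear map $\Rk$ on them by
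\[
\Rk\{\1_{[0,u]}-C(u)\}=\1(U\le u)-C(u)-\sum_j\dot C_j(u)\{\1(U_j\le u_j)-u_j\}.
\]
Then $\lambda(C)=\|\Rk\|^2$. For $\psi\in L_0^2$, with $h_j$ as in \eqref{eq:Pi},
\begin{equation}
\tag{A10}\label{eq:adj}
\E[\psi\,\Rk\{\1_{[0,u]}-C(u)\}]=\int_{[0,u]}\psi\,\dd C-\sum_j\dot C_j(u)h_j(u_j).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
The margins of $H_n$ are $t\mapsto t+n^{-1/2}h_j(t)$, where $h_j$ has three continuous derivatives and compact support in $(0,1)$. If $y_j$ is the $u_j$-quantile of the $j$th margin, the copula $C^{(n)}$ of $H_n$ has log-density
\[
\ell(y)+\log\{1+n^{-1/2}\psi(y)\}-\sum_j\log\{1+n^{-1/2}h_j'(y_j)\}.
\]
Thus $C^{(n)}\in\Sm_{K'}$ for a fixed $K'$ and all large $n$. Its functions $I_j$ coincide with those of $C$ near $0$ and $1$, and they stay bounded if those of $C$ are bounded. So one may take $C^{(n)}\in\Sm_{K'}^0$ when $C\in\Sm_K^0$.

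The log-likelihood ratio of $H_n^{\otimes n}$ to $C^{\otimes n}$ converges under $C$ to $\Nor(-\|\psi\|^2/2,\|\psi\|^2)$. The two sequences are therefore contiguous, and their total variation distance tends to $2\Phi(\|\psi\|/2)-1$.

(a) Fix $\Lambda'\in(\lambda(C),1/\kappa)$. As above, $\Pr(\|\hat\Sigma\|\le\Lambda')\to1$ under $C$. By contiguity, the same holds under $H_n$. Now apply Lemma~\ref{l:assemble} to $C^{(n)}$.

(b) Choose a step function $\phi$ with $\|\phi\|=1$ and $\kappa\|\Rk\phi\|^2>1$. By density, there is a smooth, compactly supported $\psi\in L_0^2$ with $\|\psi\|=1$ and $\mu=\kappa^{1/2}\E(\psi\,\Rk\phi)>1$. Expanding $C^{(n)}(u)=H_n(y)$ and using \eqref{eq:adj}, one gets
\[
n^{1/2}\int\phi\,\dd C^{(n)}\to\E(\psi\,\Rk\phi).
\]
The statistic $m^{-1/2}\sum_{i\le m}\phi(U_i)\1(U_i\in W_n)$ is a function of the censored sample. Since $\phi$ is bounded and $N=o(n^{1/2})$, it converges to $\Nor(0,1)$ for samples from $C$ and to $\Nor(\mu,1)$ for samples from $C^{(n)}$. The distance between these two censored samples thus has lower limit at least $2\Phi(\mu/2)-1$. A converter cannot increase total variation, so the triangle inequality gives
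\[
\liminf\{e_n^\circ(C)+e_n^\circ(H_n)\}\ge2\{\Phi(\mu/2)-\Phi(1/2)\}>0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lambda}]
Let $h$ be absolutely continuous with $h(0)=h(1)=0$, and put $S_jh=h'(u_j)+h(u_j)\partial_j\ell$. Then $c\,S_jh=\partial_j(hc)$. Whenever $S_jh$ is integrable, it follows that
\begin{equation}
\tag{A11}\label{eq:parts}
\int_{[0,u]}S_jh\,\dd C=\dot C_j(u)h(u_j).
\end{equation}
In particular, the functions $h_i$ attached to $S_jh$ by \eqref{eq:Pi} are $h$ for $i=j$ and $0$ otherwise. By \eqref{eq:adj}, a square-integrable $S_jh$ is thus orthogonal to the range of $\Rk$.

For $i\ne j$ and smooth $\chi$ with compact support in $(0,1)^d$, let $\psi=(\partial_i\partial_j\chi)/c$. All its functions $h_1,\ldots,h_d$ vanish, so $\E(\psi\,\Rk\phi)=\E(\psi\phi)$ for every step function $\phi$. Hence $\lambda(C)\ge1$.

If $\lambda(C)=1$, then $\Rk$ extends to a contraction with $\Rk^*\psi=\psi$, which forces $\Rk\psi=\psi$. Therefore $\int(S_jh)\,\partial_i\partial_j\chi\,\dd u=0$ for all such $\chi$ and all smooth, compactly supported $h$. This means that $h(u_j)\partial_i\partial_j\ell(u)$ does not depend on $u_j$, and so it vanishes. Thus $\ell$ is additive and $c=1$. Conversely, at independence $\Rk\phi=\phi-\sum_j\E(\phi\mid U_j)$ is an orthogonal projection.

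Now suppose that $I_j\le M$ for all $j$. Hardy's inequality at both endpoints gives
\[
\int_0^1\frac{h_j(t)^2}{t^2(1-t)^2}\,\dd t\le16\int_0^1h_j'(t)^2\,\dd t\le16\|\psi\|^2,
\]
since $h_j'(U_j)=\E(\psi\mid U_j)$. By \eqref{eq:center}, $\|S_jh_j\|^2\le(1+16M)\|\psi\|^2$, whence $\|\Pi\|^2\le d^2(1+16M)$. Relations \eqref{eq:adj} and \eqref{eq:parts} show that $\Rk^*=\Id-\Pi$ and $\Pi^2=\Pi$. A bounded idempotent on a Hilbert space, other than $0$ and $\Id$, satisfies $\|\Id-\Pi\|=\|\Pi\|$; see \cite{Sz}. This completes the proof.
\end{proof}

\begin{proof}[Details for Example~\ref{ex:gauss}]
Let $Z_j=\Phi^{-1}(U_j)$, and let $P_k$ be the orthonormal Hermite polynomials. The space $L_0^2$ is the orthogonal sum, over $k\ge1$, of the spaces of orthogonal polynomials of degree $k$ in $(Z_1,Z_2)$. On the $k$th space, \eqref{eq:Pi} reads $\Pi\psi=\sum_j\E\{\psi P_k(Z_j)\}\,Y_j$, where
\[
Y_1=P_k(Z_1)-\frac{\rho\,P_{k-1}(Z_1)(Z_2-\rho Z_1)}{k^{1/2}(1-\rho^2)}
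\]
belongs to the same space and $Y_2$ is defined symmetrically.

Integration by parts gives $\E(Y_1g)=k^{-1/2}\E\{P_{k-1}(Z_1)\,\partial g/\partial z_1\}$ for polynomials $g$. Hence
\[
\E Y_1^2=1+\frac{\rho^2}{k(1-\rho^2)},\qquad\E(Y_1Y_2)=-\frac{\rho^k}{k(1-\rho^2)}.
\]
Also, $\E\{P_k(Z_1)P_k(Z_2)\}=\rho^k$. The symmetric and antisymmetric parts of the $k$th space are orthogonal and invariant under $\Pi$. On them, $\Pi$ has rank one and squared norm
\[
(1\pm\rho^k)\left\{1+\frac{\rho^2\mp\rho^k}{k(1-\rho^2)}\right\}.
\]
This pair of values depends only on $|\rho|$, so take $\rho\ge0$. Both values equal $1$ when $k=1$. In general, the first exceeds the second by $2\rho^k(1-1/k)$, and both tend to $1$ as $k\to\infty$. This proves the formula in \eqref{eq:gauss}. For $k\ge2$, one has $(\rho^2-\rho^k)/(1-\rho^2)\le(k-2)/2$. The $k$th term is thus at most $3-2/k$, and it tends to this value as $\rho\to1$.
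\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:couple}]
Given the sample, draw the $U_i'$ independently, each from $C$ conditioned on the cell that contains $U_i$. They form a random sample from $C$. In Lemma~\ref{l:within}, one may take $V_i^\circ=U_i'$ whenever $U_i$ and $\hat U_i$ lie in the same inner cell. The number of other indices is at most
\[
2dN+\sum_{j=1}^d\sum_{a=1}^k\Big\{1+\Big|\sum_i\1(U_{ij}\le t_a)-r_a\Big|\Big\},
\]
whose mean is $O^*(n^{1/2})$. A maximal coupling in Lemma~\ref{l:within} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tail}]
Choose a smooth, rapidly oscillating function $g$ supported in $[1,2]$ with $|g|\le1$, $\int g=0$, $\int|g|\ge1/2$, and $|\int_0^yg|\le\kappa/48$ for all $y$. Let $C^{(0)}$ be the independence copula, and let $C^{(n)}$ have density $1+\epsilon\,g(nu_1)(2u_2-1)$.

The derivatives in \eqref{eq:smooth} are $O(\epsilon)$, uniformly in $n$. The self-adjoint operator $\sum_j\E(\,\cdot\mid U_j)$ on $L_0^2$ has its spectrum in $[0,2]$, because only two coordinates are dependent. By Hardy's inequality, it differs from $\Pi$ by $O(\epsilon)$. Hence $\lambda(C^{(n)})=\|\Id-\Pi\|^2\le1+O(\epsilon)$, and both copulas belong to the class for small fixed $\epsilon$.

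Under $C^{(0)}$, put $y_i=g(nU_{i1})(2U_{i2}-1)$, so that $1/(4n)\le\E|y_i|\le1/n$. For a sample of size at most $n$, the likelihood ratio is $1+\epsilon\sum_iy_i$ up to an $L^1$ error of at most $\epsilon^2$. Considering the event that exactly one $U_{i1}$ lies in $[1/n,2/n]$, one gets $\E|\sum_{i\le m}y_i|\ge\kappa/12$ for large $n$.

The likelihood ratio of the ranks is the conditional expectation of that of the sample. Under $C^{(0)}$, ranks and order statistics are independent, and $nU_{(r)1}$ has density $b_r(y)=\Pr\{\mathrm{Binomial}(n-1,y/n)=r-1\}$. Since $\sum_r|b_r'|\le2$, integration by parts gives
\[
\Big|\E\Big(\sum_{i\le n}y_i\Bigm|\text{ranks}\Big)\Big|\le\sum_r\Big|\int_1^2g(y)b_r(y)\,\dd y\Big|\le\frac{\kappa}{24}.
\]
A converter cannot increase total variation. Therefore
\[
2\{e_n(C^{(0)})+e_n(C^{(n)})\}\ge\epsilon\kappa/24-2\epsilon^2
\]
for all large $n$, and the right-hand side is positive when $0<\epsilon<\kappa/48$.
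\end{proof}

\end{document}
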